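\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mbX}{\partial_*X}
\newcommand{\mbY}{\partial_*Y}
\newcommand{\mbh}{\partial_*h}

\title{Quasi-M\"obius bijections of Morse boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charney, Cordes and Murray proved that, for proper cocompact geodesic spaces with at least three Morse boundary points, a homeomorphism of Morse boundaries comes from a quasi-isometry exactly when it and its inverse are 2-stable and quasi-M\"obius. We give a short proof. The extension to the interior is controlled by a single estimate about geodesic lines. The topology of the boundary plays no part, so the theorem holds for bijections.
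\end{abstract}

\maketitle

\section{Introduction}

The boundary of a hyperbolic group, together with its cross-ratio, determines the group up to quasi-isometry. More precisely, Paulin \cite{Pau} showed that a quasi-M\"obius homeomorphism between boundaries of non-elementary hyperbolic groups extends to a quasi-isometry. The extension sends the center of an ideal triangle to the center of the image triangle.

A general proper geodesic space $X$ has a substitute for the Gromov boundary, the Morse boundary $\mbX$. It was introduced by Charney and Sultan \cite{CS} for CAT(0) spaces and by Cordes \cite{Co} in general. Paulin's theorem was carried over to this setting by Charney and Murray \cite{ChMu} for CAT(0) spaces, by Mousley and Russell \cite{MR} for hierarchically hyperbolic groups, and by Charney, Cordes and Murray \cite{CCM} for all cocompact spaces. We give a simpler proof of the last result, in a slightly stronger form.

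\begin{maintheorem}
Suppose that $X$ and $Y$ are proper, cocompact geodesic metric spaces and that $\mbX$ has at least three points. For a bijection $f\colon\mbX\to\mbY$, and in particular for a homeomorphism, the following are equivalent.
\begin{enumerate}
\item $f$ is induced by a quasi-isometry $h\colon X\to Y$.
\item $f$ and $f^{-1}$ are 2-stable and quasi-M\"obius.
\end{enumerate}
\end{maintheorem}

The terms in (2) are defined in Section \ref{sec:forward}. For homeomorphisms this is \cite[Theorem 4.5]{CCM}. The statement in the introduction of that paper leaves the conditions on $f^{-1}$ unwritten. Example \ref{ex:onesided} shows that they cannot be dropped.

We define $h$ by Paulin's recipe and prove one fact about it, Proposition \ref{prop:lines}:
\begin{quote}
\emph{If a Morse line from $u$ to $v$ passes near $x$, then the lines from $f(u)$ to $f(v)$ pass near $h(x)$.}
\end{quote}
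Applied to the sides of a triangle, this shows that $h$ is coarsely Lipschitz and has a quasi-inverse. Applied along a line, it shows that $h$ induces $f$.

To prove it we change a triangle one vertex at a time, an idea taken from \cite{ChMu,CCM}. Those papers first show, by a case analysis, that any four points have a small cross-ratio in some order. They then link two triangles by a chain of up to five triangles with moving centers. The small cross-ratio condition is a hypothesis in the general theorem of \cite{MR}, and the later work of Han and Liu \cite{HL} relies on \cite{CCM} for the quasi-M\"obius case. We keep the center $x$ fixed instead. Slimness then tells us directly which vertex to replace, and two replacements reach the given line. The estimate also makes unnecessary the final step of \cite{CCM}, which identifies $\mbh$ using subsequences, compactness of the strata of $\mbX$ and continuity of $f$. The viewpoint of following lines is in the spirit of work of Schwartz \cite{Sch} and Mj \cite{Mj} on pairings of geodesics and of quasiconvex sets.

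From the theory of Morse boundaries we quote only two results of \cite{Co}, which are needed to make sense of the statement. The other facts we use about Morse geodesics are known (see \cite{Co,CCM,MR}), but we prove them in Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

All spaces are proper and geodesic, and quasi-geodesics need not be continuous. A constant or gauge is called \emph{uniform} if it depends only on the constants and gauges in the hypotheses at hand.

\subsection{Morse sets and lines}

\begin{definition}
A \emph{gauge} is a function $N\colon[1,\infty)\times[0,\infty)\to[0,\infty)$. A set $A\subset X$ is \emph{$N$-Morse} if every $(\lambda,\epsilon)$-quasi-geodesic with endpoints in $A$ stays within $N(\lambda,\epsilon)$ of $A$.
\end{definition}

Suppose the endpoints of a $(\lambda,\epsilon)$-quasi-geodesic are only at distance less than $r$ from $A$. Moving these two points into $A$ shows that it stays within $N(\lambda,\epsilon+2r)+r$ of $A$. By pulling quasi-geodesics back with a quasi-inverse, it follows that the image of an $N$-Morse set under a quasi-isometry is uniformly Morse.

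A \emph{line} is a bi-infinite geodesic. Two rays are \emph{asymptotic} if their Hausdorff distance is finite, and the \emph{ends} of a line are the asymptotic classes of its two halves. The next lemma uses the nearest point argument of \cite[Section 2]{Co}.

\begin{lemma}[Morse Sets]\label{lem:sets}
Let $A,B\subset X$ be $N$-Morse.
\begin{enumerate}
\item If $d(A,B)\le R$, then $A\cup B$ is uniformly Morse.
\item A line contained in some bounded neighborhood of $A$ lies within $N(3,0)$ of $A$. A geodesic ray contained in such a neighborhood has a subray within $N(3,0)$ of $A$.
\item If $A$ is a bi-infinite $(\lambda,\epsilon)$-quasi-geodesic, then every geodesic lying within $R$ of $A$ is uniformly Morse.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be a quasi-geodesic, let $x\in X$, and let $z\in\sigma$ satisfy $d(x,z)\le d(x,\sigma)+\eta$. For $p\in[x,z]$ and $w\in\sigma$, the triangle inequality gives
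\[
d(p,z)\le d(p,w)+\eta\qquad\text{and}\qquad d(z,w)\le 2d(p,w)+\eta .
\]
So $[x,z]$, followed by either part of $\sigma$ starting at $z$, is a quasi-geodesic whose constants depend only on $\eta$ and those of $\sigma$. When $\sigma$ is a geodesic and $\eta=0$, it is a $(3,0)$-quasi-geodesic.

(1) It suffices to consider a quasi-geodesic $\sigma$ from $A$ to $B$. Take $x\in A$ with $d(x,B)<R+1$, and $\eta=1$. One of the two paths above has its endpoints in $A$, and the other has its endpoints within $R+1$ of $B$. Together they contain $\sigma$, which is therefore uniformly close to $A\cup B$.

(2) Suppose every point of the line or ray $\gamma$ is at distance less than $r$ from $A$, and let $t-s\ge 8r$. Choose $p,q\in A$ within $r$ of $\gamma(s),\gamma(t)$, and let $p',q'$ be their nearest points on $\gamma[s,t]$. These lie within $2r$ of $\gamma(s),\gamma(t)$, so $d(p',q')\ge4r$. Consider the path that follows $[p,p']$, then $\gamma$, then $[q',q]$. Two points on its first and last pieces are at some distance $m\ge 2r$, and the subpath between them has length at most $m+4r\le 3m$. Other pairs of points were treated above, so the path is a $(3,0)$-quasi-geodesic. Hence $\gamma[s+2r,t-2r]$ lies within $N(3,0)$ of $A$, and both claims follow.

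(3) Let $\gamma$ be the geodesic, let $\sigma$ be a quasi-geodesic with endpoints on $\gamma$, and let $\tau\subset\gamma$ be the segment joining them. Both $\sigma$ and $\tau$ lie in a uniform neighborhood of $A$, and this neighborhood has a uniform quasi-isometric embedding into $\R$. Two quasi-geodesics in $\R$ with the same endpoints are uniformly Hausdorff close. So the same is true of $\sigma$ and $\tau$.
\end{proof}

\begin{lemma}[Joining Lines]\label{lem:join}
Let $\alpha,\beta$ be $N$-Morse lines, possibly equal, with $d(\alpha,\beta)\le R$. Let $\gamma$ be a line from an end of $\alpha$ to an end of $\beta$. Then $\gamma$ is uniformly Morse. Moreover, for a uniform $D$, the line $\gamma$ lies within $D$ of $\alpha\cup\beta$ and has a point within $D$ of both $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Parts (1) and (2) of Lemma \ref{lem:sets} give a uniform $D$ such that $\gamma$ lies within $D$ of $\alpha\cup\beta$, and $\gamma(t)$ is within $D$ of $\alpha$ for $t\ll0$ and within $D$ of $\beta$ for $t\gg0$. By connectedness, some $\gamma(t_0)$ is within $D$ of both.

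For $t\ll0$ the segment $\gamma[t,t_0]$ has both endpoints within $D$ of $\alpha$. Hence the ray $\gamma(-\infty,t_0]$ is uniformly close to $\alpha$, and is uniformly Morse by part (3). The same holds for $\gamma[t_0,\infty)$, using $\beta$. By part (1), their union is uniformly Morse.
\end{proof}

\subsection{The Morse boundary}

The points of $\mbX$ are the asymptotic classes of Morse geodesic rays. We do not need its topology, for which see \cite{Co}. The two results that we quote are these.
\begin{itemize}
\item Any two distinct points of $\mbX$ are the ends of a Morse line \cite[Proposition 3.11]{Co}.
\item A quasi-isometry $h\colon X\to Y$ induces a homeomorphism $\mbh\colon\mbX\to\mbY$. It sends the class of a Morse ray $\alpha$ to the class of a Morse ray at finite Hausdorff distance from $h(\alpha)$ \cite[Proposition 3.7]{Co}.
\end{itemize}

Write $\mbX^{(n,N)}$ for the set of $n$-tuples of distinct boundary points such that all lines joining two of them are $N$-Morse. Every tuple of distinct points belongs to some $\mbX^{(n,N)}$, by Lemma \ref{lem:join} with $\alpha=\beta$. A point $x\in X$ is a \emph{$K$-center} of $(a,b,c)$ if each two of $a,b,c$ are joined by some line passing within $K$ of $x$.

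\begin{lemma}[Ideal Triangles]\label{lem:triangles}
For each gauge $N$ there is a constant $\delta_N$ such that the following hold for all $(a,b,c)\in\mbX^{(3,N)}$.
\begin{enumerate}
\item Each side of a triangle with vertices $a,b,c$ lies within $\delta_N$ of the union of the other two, and $(a,b,c)$ has a $\delta_N$-center.
\item Any two $K$-centers of $(a,b,c)$ are within $4K+6N(3,0)$ of each other.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a triangle and put $D=N(3,0)$. By Lemma \ref{lem:sets}(2), for each vertex $v$ there are points $v'$ within $D$ of both sides ending at $v$, arbitrarily far out toward $v$. In particular Lemma \ref{lem:join} applies to any two sides, which proves (1).

Let $x,y$ be $K$-centers. By Lemma \ref{lem:sets}(2), both are within $K+D$ of each side of the fixed triangle. Choose $a',b',c'$ far out, and put $F(v)=d(v',x)-d(v',y)$. Two of the three values of $F$ are both nonnegative or both nonpositive, say $F(a)$ and $F(b)$. Let $\ell$ be the side from $a$ to $b$, with $x,y$ within $K+D$ of $\ell(s),\ell(t)$. Then $F(a)$ is within $2K+4D$ of $s-t$, and $F(b)$ is within $2K+4D$ of $t-s$. Hence $|s-t|\le2K+4D$ and $d(x,y)\le4K+6D$.
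\end{proof}

\section{Boundary maps induced by quasi-isometries}\label{sec:forward}

\subsection{Two-stable maps and cross-ratios}

The definitions here are those of \cite{CCM}, with continuity omitted. Only the absolute value of the cross-ratio is needed.

\begin{definition}
A bijection $f\colon\mbX\to\mbY$ is \emph{2-stable} if each gauge $N$ admits a gauge $N'$ with $f(\mbX^{(2,N)})\subset\mbY^{(2,N')}$.
\end{definition}

\begin{definition}
For $(a,b,c,d)\in\mbX^{(4,N)}$, let $|[a,b,c,d]|_N$ be the supremum of the distances from a $\delta_N$-center of $(a,b,c)$ to a $\delta_N$-center of $(a,c,d)$. A 2-stable bijection $f$ is \emph{quasi-M\"obius} if for each $N$, with $N'$ as above, there is a continuous function $\psi_N\colon[0,\infty)\to[0,\infty)$ such that
\[
|[f(a),f(b),f(c),f(d)]|_{N'}\le\psi_N\bigl(|[a,b,c,d]|_N\bigr)\quad\text{for all }(a,b,c,d)\in\mbX^{(4,N)}.
\]
\end{definition}

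By Lemma \ref{lem:triangles}(2), any $K$-centers $p$ of $(a,b,c)$ and $q$ of $(a,c,d)$ satisfy
\begin{equation}\label{eq:cr}
\Bigl|\,|[a,b,c,d]|_N-d(p,q)\Bigr|\le C(N,K).
\end{equation}
In particular, the quasi-M\"obius property does not depend on the choice of $N'$ or of the constants $\delta_N$.

\subsection{The induced map}

\begin{theorem}\label{thm:forward}
If $h\colon X\to Y$ is a quasi-isometry, then $f=\mbh$ and its inverse are 2-stable and quasi-M\"obius.
\end{theorem}

\begin{proof}
Let $g$ be a quasi-inverse of $h$. Since $f^{-1}=\partial_*g$, it is enough to treat $f$. Let $\ell$ be an $N$-Morse line from $a$ to $b$, and let $\ell'$ be any line from $f(a)$ to $f(b)$. Then $\ell'$ lies in a bounded neighborhood of the uniformly Morse quasi-geodesic $h(\ell)$. By parts (2) and (3) of Lemma \ref{lem:sets}, it lies in a uniform neighborhood of $h(\ell)$ and is $N'$-Morse for a uniform $N'$. So $f$ is 2-stable.

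It also follows that $g(\ell')$ is uniformly close to $\ell$. Now take $(a,b,c,d)\in\mbX^{(4,N)}$, and let $p,q$ be $\delta_{N'}$-centers of $f(a,b,c)$ and $f(a,c,d)$. Then $g(p),g(q)$ are $K$-centers of $(a,b,c)$ and $(a,c,d)$ for a uniform $K$. As $g$ is a quasi-isometry, \eqref{eq:cr} bounds $d(p,q)$ by an affine function of $|[a,b,c,d]|_N$.
\end{proof}

\section{Quasi-isometries induced by boundary maps}

From now on $X$ and $Y$ are as in the Main Theorem, and $f\colon\mbX\to\mbY$ is a 2-stable, quasi-M\"obius bijection.

\subsection{The extension of \texorpdfstring{$f$}{f}}

Choose three distinct points of $\mbX$ and a center for them, and translate by the cocompact group of isometries. This gives $N_0$ and $K_0$ such that every $x\in X$ is a $K_0$-center of some triple $T_x\in\mbX^{(3,N_0)}$. By 2-stability, all the triples $f(T_x)$ lie in a single $\mbY^{(3,N_1)}$. Define
\[
h(x)=\text{a $\delta_{N_1}$-center of }f(T_x).
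\]

\begin{proposition}\label{prop:lines}
For every gauge $N$ and every $R\ge0$ there is a constant $R'$ with the following property. If an $N$-Morse line from $u$ to $v$ passes within $R$ of a point $x\in X$, then every line from $f(u)$ to $f(v)$ passes within $R'$ of $h(x)$.
\end{proposition}

\begin{proof}
We may assume $N\ge N_0$ and $R\ge K_0$. Uniform quantities may depend on $f$ and the data fixed above, but not on $x,u,v$. Write $T_x=(a,b,c)$ and $S=\{a,b,c,u,v\}$, where $u$ or $v$ may be among $a,b,c$.

We have four $N$-Morse lines passing within $R$ of $x$: the given line and three sides for $T_x$. Every point of $S$ is an end of one of them. By Lemma \ref{lem:join}, all lines joining two points of $S$ are $M$-Morse for a uniform $M$. By 2-stability, all lines joining two points of $f(S)$ are $M'$-Morse for a uniform $M'$.

Put $K=R+\delta_M$. Call two distinct points of $S$ \emph{separated} if some line joining them passes within $K$ of $x$. Then:
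\begin{quote}
if $p,q$ are the ends of one of the four lines, every $r\in S$ is separated from $p$ or from $q$.
\end{quote}
This is clear if $r\in\{p,q\}$. Otherwise, apply Lemma \ref{lem:triangles}(1) to a triangle on $p,q,r$ having that line as a side.

Thus $u$ is separated from at least one of any two of $a,b,c$. It is therefore separated from two of them, say $b$ and $c$. Likewise $v$ is separated from $b$ or $c$, say $c$. So $x$ is a $K$-center of all three triples
\[
(a,b,c),\qquad(u,b,c),\qquad(u,v,c).
\]

Let $y_0=h(x)$, and let $y_1,y_2$ be $\delta_{M'}$-centers of $f(u,b,c)$ and $f(u,v,c)$. We claim that $d(y_0,y_1)$ is uniformly bounded. If $u=a$, this is Lemma \ref{lem:triangles}(2). If not, then $|[b,a,c,u]|_M$ is uniformly bounded by \eqref{eq:cr}, because the first two triples share the center $x$. Since $f$ is quasi-M\"obius, the cross-ratio of the image is uniformly bounded, and \eqref{eq:cr} gives the claim. The same argument bounds $d(y_1,y_2)$, using $(u,b,c,v)$ when $v\ne b$.

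Finally, $y_2$ is within $\delta_{M'}$ of some line from $f(u)$ to $f(v)$. By Lemma \ref{lem:sets}(2), it is within $\delta_{M'}+M'(3,0)$ of every such line.
\end{proof}

\subsection{Proof of the Main Theorem}

Theorem \ref{thm:forward} shows that (1) implies (2). Here is the converse.

\begin{theorem}\label{thm:reverse}
If $f^{-1}$ is also 2-stable and quasi-M\"obius, then $h$ is a quasi-isometry and $\mbh=f$.
\end{theorem}

\begin{proof}
Construct $g\colon Y\to X$ from $f^{-1}$ as $h$ was constructed from $f$. Proposition \ref{prop:lines} applies to both maps.

\emph{The maps are coarsely Lipschitz.} If $d(x,x')\le1$, then $T_{x'}$ has sides passing within $K_0+1$ of $x$. By the proposition, $h(x)$ is a $K$-center of $f(T_{x'})$ for a uniform $K\ge\delta_{N_1}$. So is $h(x')$, and Lemma \ref{lem:triangles}(2) gives a uniform bound $d(h(x),h(x'))\le C$. Subdividing a geodesic, we get $d(h(x),h(x'))\le C\,d(x,x')+C$ for all $x,x'$. The same argument applies to $g$.

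\emph{The maps are quasi-inverse.} The triple $f(T_x)$ has $N_1$-Morse sides passing within $\delta_{N_1}$ of $h(x)$. By the proposition for $f^{-1}$, the point $g(h(x))$ is a $K$-center of $T_x$ for a uniform $K\ge K_0$. So is $x$, and hence $d(x,g(h(x)))$ is uniformly bounded. By symmetry, so is $d(y,h(g(y)))$ for $y\in Y$. Thus $h$ is a quasi-isometry.

\emph{The boundary map is $f$.} Let $a,b\in\mbX$ be distinct, and let $\ell$ be a Morse line joining them. Apply the proposition with $R=0$ at every point of $\ell$. It shows that $h(\ell)$ lies in a bounded neighborhood of a line $\ell'$ from $f(a)$ to $f(b)$. A geodesic ray representing $\mbh(a)$ then lies in a bounded neighborhood of $\ell'$, and so is asymptotic to one of its halves. That is,
\[
\mbh(a)\in\{f(a),f(b)\}.
\]
There are at least two choices of $b\neq a$, and $f$ is injective. Hence $\mbh(a)=f(a)$.
\end{proof}

\begin{remark}
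Cocompactness was used only to find the triples $T_x$ and their counterparts in $Y$. The proof therefore applies unchanged to the center-exhaustive spaces of \cite{HL}, which are defined by the existence of such triples. It also shows that a bijection satisfying condition (2) is automatically a homeomorphism.
\end{remark}

We end by showing that the conditions on $f$ alone do not suffice. The example is not used above. It applies a bijection of factors syllable by syllable, as in Zbinden's work on free products \cite{Zb}.

\begin{example}\label{ex:onesided}
For $n\ge2$, let $X_n$ be the standard Cayley graph of $\Z^n*\langle t\rangle$, and call the cosets of $\Z^n$ flats. We use the standard description of its Morse geodesics. A geodesic is Morse exactly when its segments in flats have bounded length, and this bound and the gauge control one another. So $\partial_*X_n$ consists of the infinite reduced words $w_0t^{\pm1}w_1t^{\pm1}\cdots$ whose syllables $w_i\in\Z^n$ are bounded. It is the direct limit over $m$ of the sets of words with all $|w_i|\le m$, each with the product topology.

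A double spiral gives a 1-Lipschitz bijection $\Z\to\Z^2$ fixing $0$. Its product with the identity is a 1-Lipschitz bijection $\phi\colon\Z^2\to\Z^3$. The inverse of $\phi$ is not Lipschitz, since balls grow faster in $\Z^3$. Applying $\phi$ to each syllable defines a 1-Lipschitz bijection $\Phi$ from the vertices of $X_2$ to those of $X_3$. It also defines a map $f\colon\partial_*X_2\to\partial_*X_3$, which is a homeomorphism because $\phi$ and $\phi^{-1}$ preserve finite sets.

If a line from $a$ to $b$ enters a flat at $p$ and leaves it at $q$, then the lines from $f(a)$ to $f(b)$ enter and leave the corresponding flat at $\Phi(p)$ and $\Phi(q)$. So $f$ is 2-stable. For the same reason, $\Phi$ takes vertices near an $N$-Morse line to vertices uniformly near the image line, and hence takes centers to centers. Since $\Phi$ is Lipschitz, \eqref{eq:cr} shows that $f$ is quasi-M\"obius.

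Now take adjacent $w,w'\in\Z^3$ whose preimages under $\phi$ are arbitrarily far apart. The lines from $wttt\cdots$ to $w'ttt\cdots$ share one Morse gauge, but the lines joining the preimages of these points under $f$ do not. Thus $f^{-1}$ is not 2-stable, and by Theorem \ref{thm:forward} no quasi-isometry induces $f$.
\end{example}

\end{document}
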